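# Invariant Hilbert schemes of the classical groups in all ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $GL_n$, $O_n$ or $Sp_n$ act on any number of vectors and covectors. We prove that the main component of the invariant Hilbert scheme is always smooth, and identify it as an iterated blow-up of a determinantal variety. We also determine exactly when the whole scheme is smooth. For the symplectic group it always is, which disproves a conjecture of Terpereau. In contrast, for $SO_n$ acting on at least $n\ge7$ vectors, the main component is singular.

## 1. Introduction

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $\dim V=n$, with $n$ even in the symplectic case. We consider the following pairs $(G,W)$.

| $G$ | $W$ | $\Phi$ | $r$ | $s$ |
|---|---|---|---|---|
| $GL_n$ | $\operatorname{Hom}(E,V)\oplus\operatorname{Hom}(F,V^*)$ | $E^*\otimes F^*$ | $\min(n,p,q)$ | $\min(r,p+q-n-1)$ |
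| $O_n$ | $\operatorname{Hom}(E,V)$ | $S^2E^*$ | $\min(n,m)$ | $\min(r,2m-n-1)$ |
| $Sp_n$ | $\operatorname{Hom}(E,V)$ | $\Lambda^2E^*$ | $\lfloor\min(n,m)/2\rfloor$ | $\min(r,m-n/2-1)$ |

In the first row $p=\dim E$ and $q=\dim F$. In the others $m=\dim E$. A negative value of $s$ is replaced by $0$.

The quotient map $\nu:W\to X=W/\!/G$ sends $w$ to its Gram form in $\Phi$. Let $X_j\subset\Phi$ be the variety of forms of rank at most $j$ (at most $2j$ for $Sp_n$). Then $X=X_r$.

Let $H$ be the invariant Hilbert scheme of Alexeev and Brion [AB, B2] for the Hilbert function $h$ of the general fibre of $\nu$. The Hilbert–Chow morphism $\gamma:H\to X$ is projective, and is an isomorphism over the flat locus of $\nu$. The *main component* $H^{\rm main}$ is the closure of the preimage of that locus.

### Previous results

Terpereau [T1, T2] proved that $H$ is smooth when $\nu$ is flat, and for $GL_1$, $GL_2$ (with $p,q\ge2$), $O_1$, $O_2$, $Sp_2$ and $Sp_4$. He also described $H^{\rm main}$ when $\min(p,q)=1$. He showed that $H$ is singular for $GL_3$ with $p,q\ge3$, for $O_3$ with $m\ge3$, and for $SO_3$ with $m=3$. In the introduction of [T2] he conjectured that, for the groups in the table, $H$ is smooth only in the flat and low-rank cases just listed.

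Lehn and Terpereau [LT] studied these three singular cases by computer. For $GL_3$ and $SO_3$ they showed that $H$ has two components and that $H^{\rm main}$ is smooth. For $O_3$ they showed that $H$ is connected and reducible. To my knowledge, these are the best earlier results.

### New results

**Theorem 1.** For every pair in the table, $H^{\rm main}$ is smooth. It is obtained from $X$ by blowing up successively the strict transforms of $X_0,X_1,\dots,X_{s-1}$.

These varieties are affine, possibly truncated, versions of the spaces of complete collineations, quadrics and skew forms [Th].

**Theorem 2.** The scheme $H$ is smooth and irreducible in the following cases:

1. $G=Sp_n$, for all $n$ and $m$;
2. $G=O_n$, with $n\le2$ or $n\ge2m-2$;
3. $G=GL_n$, with $\min(n,p,q)\le2$ or $n\ge p+q-2$.

In every other case a second irreducible component meets $H^{\rm main}$, so $H$ is reducible and singular. For $GL_n$ and $Sp_n$, the scheme $H$ always has a unique Borel-fixed point and is connected.

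Thus the conjecture of [T2] fails in all three series. The uniqueness of the Borel-fixed point for $GL_n$ was conjectured in [T1].

**Corollary.** Let $\mu$ be the moment map for $G$ acting on $(V\oplus V^*)^{\oplus d}$. For $GL_n$ assume $d\ge2n$ or $d$ even. For $Sp_n$ assume $d>n$ or $d$ even. For $O_n$ let $d$ be arbitrary. Then the main component of the invariant Hilbert scheme of $\mu^{-1}(0)_{\rm red}$ resolves the symplectic reduction. When the latter is reducible, this holds for each component.

Indeed, in these cases that main component is a homogeneous bundle whose fibre is one of the varieties of Theorem 1 ([T1, §§2.2, 3.4, 3.5], [T3]). This removes the rank restrictions from [T1, Theorem C].

**Theorem 3.** For $SO_n$ acting on $V^{\oplus m}$ with $m\ge n\ge7$, the main component is singular.

We do not settle the remaining cases $n\le6$ for $SO_n$, nor do we list all components of $H$ when it is reducible.

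## 2. Preliminaries

Let $\Gamma$ be $GL(E)\times GL(F)$ or $GL(E)$. Choose bases $e_i,f_i$ of $E,F$, with dual bases $\varepsilon_i,\varphi_i$. Let $B\subset\Gamma$ be the Borel subgroup stabilizing the flags spanned by $\varepsilon_1,\varepsilon_2,\dots$ and by $\varphi_1,\varphi_2,\dots$.

Scalars contract $X$ to $0$. By Borel's theorem, every nonempty $\Gamma$-scheme proper over $X$ therefore has a $B$-fixed point. We follow [T1] in using such points to test global properties.

**Labels.** For $GL_n$, a label is a pair of partitions $\lambda=(\alpha,\beta)$. Its *width* is $\ell(\alpha)+\ell(\beta)$, and we put $S_\lambda=S_\alpha E\otimes S_\beta F$. For the other groups a label is a partition, and $S_\lambda=S_\lambda E$. Its width is the total length of its first two columns for $O_n$, and $2\ell(\lambda)$ for $Sp_n$. Labels of width at most $n$ are *admissible*. They index the irreducible $G$-modules $V_\lambda$.

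Put $A=\Bbbk[X]$, with homogeneous maximal ideal $A_+$. We use four known facts.

* **Harmonics** [Ho, SSW]. The harmonic polynomials on $W$ form the $\Gamma\times G$-module $\bigoplus_{\lambda\text{ admissible}}S_\lambda\otimes V_\lambda$. They map isomorphically onto $\Bbbk[W]/A_+\Bbbk[W]$.
* **Branching** [P]. For $GL_n$ and $O_n$, the restriction of $V_\lambda$ to the group in dimension $n-1$ is multiplicity-free. Its constituents are the $\mu$ of width at most $n-1$ such that $\lambda/\mu$ is a horizontal strip (a pair of horizontal strips for $GL_n$).
* **Flatness** [T2, Introduction]. If $s=0$, then $\nu$ is flat and $H=X$ is an affine space, possibly a point.
* **Reduction** [T2, Introduction]. If $m\ge n$, respectively $p,q\ge n$, then $H$ is a homogeneous bundle over a Grassmannian or a product of two. Its fibre is the scheme $H$ for $m=n$, respectively $p=q=n$.

The module of covariants $M_\lambda=\operatorname{Hom}^G(V_\lambda,\Bbbk[W])$ is a torsion-free $A$-module of rank $h(\lambda)$. By the first fact, it is generated by $S_\lambda$, in the single degree $|\lambda|$.

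Let $z\in H$, with subscheme $Z\subset W$. The harmonic part of its ideal has the form $\bigoplus I_\lambda(z)\otimes V_\lambda$, where $I_\lambda(z)\subset S_\lambda$ has codimension $h(\lambda)$. Scaling $W$ does not change these subspaces. Hence the limit $z^0=\lim_{\tau\to0}\tau z$ satisfies $I_\lambda(z^0)=I_\lambda(z)$.

Write $H_0$ for the scheme-theoretic fibre $\gamma^{-1}(0)$. Its points are the collections $(I_\lambda)$ of codimensions $h(\lambda)$ that form an ideal of $\Bbbk[W]/A_+\Bbbk[W]$.

Finally, we recall the standard description of the main component as a flattening.

**(F)** *Let $T$ be a variety and $f:T\to X$ a morphism meeting the flat locus. Then $f$ lifts to $H^{\rm main}$, necessarily uniquely, if and only if every $f^*M_\lambda/\text{torsion}$ is locally free.*

These sheaves are the multiplicity sheaves of the closure of the generic fibre in $T\times W$, so their local freeness gives a lift. Conversely, a lift gives a locally free quotient of $f^*M_\lambda$ of the generic rank, whose kernel must be the torsion. This argument applies to any reductive group.

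## 3. One blow-up

Suppose $r\ge1$. Let $Q_1$ be $\varepsilon_1\otimes\varphi_1$, $\varepsilon_1^2$ or $\varepsilon_1\wedge\varepsilon_2$, according to the case. Choose $w_1\in\nu^{-1}(Q_1)$ vanishing on all basis vectors not involved in $Q_1$.

Those other basis vectors span $E'$ and $F'$. Let $V'\subset V$ be the orthogonal of the nonzero vectors of $w_1$ (for $GL_n$, the kernel of its covector). Primes denote the objects attached to $(E',F',V')$. Thus $G'$ is the stabilizer of $w_1$, $r'=r-1$, and $s'=s-1$ if $s\ge1$.

We have the following explicit instance of Luna's slice theorem, as schemes:
$$\nu^{-1}(Q_1+\Phi')\cong G\times^{G'}(w_1+W').\tag{1}$$
Indeed, the equations on the first vectors cut out the smooth orbit $Gw_1$. The remaining equations are linear, and say that the other vectors are orthogonal to the first ones. Frobenius reciprocity gives
$$M_\lambda|_{Q_1+X'}\cong\bigoplus_\mu\operatorname{Hom}^{G'}(V_\lambda,V'_\mu)\otimes M'_\mu.\tag{2}$$

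Let $U\subset\Gamma$ be the unipotent group that adds multiples of the first basis vectors to the others. By Gaussian elimination, the chart of $\operatorname{Bl}_0X$ defined by the coefficient of $Q_1$ is
$$C=\mathbb A^1\times U\times X',\qquad \pi(t,u,Q')=t\,u(Q_1+Q')\in X.$$
Its $\Gamma$-translates cover $\operatorname{Bl}_0X$. The only $B$-fixed point of $\operatorname{Bl}_0X$ is $(0,1,0)\in C$.

Comparing generic ranks in (2) shows that $Z'\mapsto G\times^{G'}(w_1+Z')$ defines an injective morphism $\operatorname{ind}:H'\to H$. Let $\widehat H\subset\operatorname{Bl}_0X\times_XH^{\rm main}$ be the component dominating $X$, with its reduced structure.

**Proposition 4.** Over $C$ we have $\widehat H\cong\mathbb A^1\times U\times H'^{\rm main}$. The points $(1,1,z')$ and $(0,1,z')$ map to $\operatorname{ind}(z')$ and $\operatorname{ind}(z')^0$ in $H^{\rm main}$.

*Proof.* Put $\pi_1(t,u,Q')=u(Q_1+Q')$. The module $M_\lambda$ is graded and generated in one degree. Hence the two quotients $\pi^*M_\lambda$ and $\pi_1^*M_\lambda$ of $\mathcal O_C\otimes S_\lambda$ agree where $t\ne0$.

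By $U$-equivariance, $\pi_1^*M_\lambda$ is the pullback of (2) along $C\to X'$. It is therefore torsion-free, and equals $\pi^*M_\lambda/\text{torsion}$.

Every $V'_\mu$ occurs in some $V_\lambda$. By (F), a variety dominating $C$ thus lifts to $H^{\rm main}$ exactly when it lifts to $H'^{\rm main}$. This gives the isomorphism.

For $\tau\ne0$, the point $(\tau^2,1,z')$ maps to $\tau\cdot\operatorname{ind}(z')$, because this holds for general $z'$. Take $\tau=1$, and then let $\tau\to0$. ∎

## 4. Proof of Theorem 1

We must show that $\widehat H=H^{\rm main}$ when $s\ge1$. To do so, we recover a line of forms from each subscheme $Z$.

Choose a basis of $V$, orthonormal for $O_n$ and symplectic for $Sp_n$. In terms of the rows of $w$, write
$$\nu(w)=\sum_i a_i\wedge b_i .$$
For $GL_n$ we have $a_i\in E^*$ and $b_i\in F^*$, and we work in $\Lambda(E^*\oplus F^*)$. For $O_n$ we use the same notation, with $F$ a second copy of $E$, $p=q=m$, and $b_i$ the copy of $a_i$. In these two cases put
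$$\Theta_k=a_1\wedge\dots\wedge a_k\wedge b_{k+1}\wedge\dots\wedge b_n,\qquad 0\le k\le n,\quad l=n-k.$$
For $Sp_n$ we work in $\Lambda E^*$, take only $k=n/2$, and put $\Theta_k=a_1\wedge\dots\wedge a_k$.

The coefficients of $\Theta_k$ are harmonic polynomials, and $\nu(w)\wedge\Theta_k=0$. Define
$$L_k(z)=\{Q\in\Phi: Q\wedge\Theta_k\text{ vanishes on }Z\},\qquad L(z)=\bigcap_kL_k(z).$$
These spaces do not depend on the basis of $V$, because $Z$ is $G$-stable. They are the pointwise kernels of maps of vector bundles on $H$. Moreover $\gamma(z)\in L(z)$ and $L_k(z^0)=L_k(z)$.

**Lemma 5.** Let $z\in H^{\rm main}$.

(a) If $s\ge1$, then $\dim L(z)=1$.

(b) For $GL_n$ and $O_n$, if $1\le k<p$ and $1\le l<q$, then $\dim L_k(z)=1$.

*Proof.* The dimensions are at least one by semicontinuity. For the upper bounds we first treat $GL_n$ and $O_n$.

*Step 1. If $k\le p$ and $l\le q$, then $\Theta_k$ does not vanish on $Z$.*

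The $G$-translates of its coefficients span a nonzero $\Gamma\times G$-module of harmonics. This module contains some nonzero $S_\lambda\otimes V_\lambda$. Since $M_\lambda$ is torsion-free, $h(\lambda)>0$, so $I_\lambda(z)\ne S_\lambda$.

*Step 2. Suppose $k<p$, $l\le q$, and either $l\ge1$ or $r=0$. Then $\varepsilon\wedge\Theta_k$ does not vanish on $Z$ for any nonzero $\varepsilon\in E^*$.*

If $r=0$, then $Z=W$ and this is clear. Otherwise, the counterexamples form a closed $\Gamma$-stable subset of $\widehat H\times\mathbb P(E^*)$. If it is nonempty, it has a $B$-fixed point. By Proposition 4 we may then assume $z=\operatorname{ind}(z')^0$ and $\varepsilon=\varepsilon_1$.

The coefficients are harmonic, so $\varepsilon_1\wedge\Theta_k$ vanishes on $w_1+Z'$. Choose the basis of $V$ so that $b_n=\varphi_1$ on $w_1+W'$ and the other rows are those of $W'$. The expression becomes $\pm\varepsilon_1\wedge\varphi_1\wedge\Theta'_k$. This contradicts Step 1 for $Z'$.

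*Step 3.* Suppose (a) or (b) fails. Apply the fixed-point argument to pairs consisting of a point of $\widehat H$ and a plane in $L$, respectively $L_k$. We may assume that $z=\operatorname{ind}(z')^0$ and that the plane is $B$-stable.

For $GL_n$, after possibly exchanging $E$ and $F$, this plane contains $Q=\varepsilon_2\wedge\varphi_1$. For $O_n$ it contains $Q=\varepsilon_2\wedge\varphi_1+\varepsilon_1\wedge\varphi_2$.

In case (a), choose $l=\min(n-1,q-1)$. Then $1\le k<p$, since $p\ge2$ and $p+q\ge n+2$. Also $l=0$ only if $r'=0$.

In both cases choose the basis so that $a_1=\varepsilon_1$ on $w_1+W'$. There
$$Q\wedge\Theta_k=\pm\varepsilon_1\wedge\varphi_1\wedge\varepsilon_2\wedge\Theta'_{k-1}.$$
Its vanishing contradicts Step 2 for $Z'$.

*The symplectic case.* Step 1 holds for $k\le m$. Step 2 holds for $k<m$: choosing $a_1=\varepsilon_2$ on the slice turns $\varepsilon_1\wedge\Theta_k$ into $\varepsilon_1\wedge\varepsilon_2\wedge\Theta'_{k-1}$.

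In Step 3 we have $m\ge k+2$, and the $B$-stable plane contains $Q=\varepsilon_1\wedge\varepsilon_3$. The same choice of basis turns $Q\wedge\Theta_k$ into $\pm\varepsilon_1\wedge\varepsilon_2\wedge\varepsilon_3\wedge\Theta'_{k-1}$. This contradicts Step 2 for $Z'$. ∎

*Proof of Theorem 1.* We use induction on $s$. The case $s=0$ is the flat case.

If $s\ge1$, Lemma 5 shows that $L$ is a line subbundle of the trivial bundle $\Phi$ on the variety $H^{\rm main}$. Thus $(\gamma,L)$ lifts $\gamma$ to $\operatorname{Bl}_0X$, and $H^{\rm main}=\widehat H$.

By Proposition 4, $H^{\rm main}$ is covered by translates of $\mathbb A^1\times U\times H'^{\rm main}$. For $j\ge1$, the strict transform of $X_j$ in $C$ is $\mathbb A^1\times U\times X'_{j-1}$. Both assertions follow by induction. ∎

We record a further consequence. Let $s\ge1$ and $z\in H^{\rm main}\cap H_0$. On a deformation of $Z$ over $\Bbbk[\epsilon]/(\epsilon^2)$, the Gram form is $\epsilon Q$ for some $Q\in\Phi$. The identity $\epsilon Q\wedge\Theta_k=0$ and flatness give $Q\in L(z)$. Therefore
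$$\dim T_zH\le\dim T_zH_0+1.\tag{3}$$

## 5. The smooth cases of Theorem 2

By reduction and symmetry we may assume $m\le n$, or $p\le\min(n,q)$. Then $X=\Phi$. We may also assume $s\ge1$.

It suffices to show that $H$ has a unique $B$-fixed point $z$, and that
$$\dim T_zH_0\le\dim\Phi-1.\tag{4}$$
Indeed, $z$ then lies on every irreducible component, and $H$ is smooth at $z$ by (3). The singular locus has no $B$-fixed point, so it is empty.

### 5.1. Passing to Schubert varieties

Let $G$ be $GL_n$ or $Sp_n$. Let $P_k\subset\Bbbk[W]$ be the polynomial ring generated by the entries of the rows occurring in $\Theta_k$. It consists of harmonic polynomials. It is stable under the Levi subgroup $G_k=GL_k\times GL_l$, respectively $GL_k$.

By the Cauchy formula, $P_k$ is a sum of terms $S_\lambda\otimes V_{\lambda,k}$, where $V_{\lambda,k}\subset V_\lambda$ is an irreducible $G_k$-module. For $GL_n$ the labels are those with $\ell(\alpha)\le k$ and $\ell(\beta)\le l$. For $Sp_n$ they are all the admissible labels. Thus every admissible label occurs for some $k$.

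The ideal of $Z$ meets $P_k$ in $J_k=\bigoplus I_\lambda(z)\otimes V_{\lambda,k}$. A tangent vector to $H_0$ is determined by the maps $I_\lambda\to S_\lambda/I_\lambda$ that it induces. Hence
$$T_zH_0\hookrightarrow\bigoplus_k\operatorname{Hom}_{P_k}^{G_k}(J_k,P_k/J_k).\tag{5}$$

For $GL_n$, fix the rows in $\Theta_k$, and let $K_E\subset E$ and $K_F\subset F$ be their common kernels. The equation $\nu(w)=Q$ can be solved for the other rows exactly when $Q(K_E,K_F)=0$. If $k\ge p$ or $l\ge q$, the general fibre of $\nu$ therefore dominates $\operatorname{Spec}P_k$. Then $J_k=0$ at every point of $H$, and we discard such $k$.

For the remaining $k$, put
$$\mathrm{Gr}=\mathrm{Gr}(p-k,E)\times\mathrm{Gr}(q-l,F),\qquad\mathcal E=K_E^*\otimes K_F^*.$$
For $Sp_n$ the condition is $Q|_K=0$ on the common kernel $K$, and we put $\mathrm{Gr}=\mathrm{Gr}(m-k,E)$ and $\mathcal E=\Lambda^2K^*$. In both cases the full-rank locus in $\operatorname{Spec}P_k$ is a principal $G_k$-bundle over $\mathrm{Gr}$.

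The top Chern class of $\mathcal E$ is a sum of distinct Schubert classes. For $GL_n$ this is the dual Cauchy formula. For $Sp_n$ the class is the single Schubert class of the staircase $(s,s-1,\dots,1)$, where $s=m-k-1$. Let $\Omega_k\subset\mathrm{Gr}$ be the reduced union of the corresponding $B$-stable Schubert varieties.

**Proposition 6.** For $GL_n$ and $Sp_n$, the scheme $H$ has a unique $B$-fixed point. Its ideal $J_k$ is the radical ideal of the closure of the preimage of $\Omega_k$ in $\operatorname{Spec}P_k$.

*Proof.* We use Brion's theorem [B1, Theorem 1]. An irreducible subvariety of a flag variety whose class is a sum of distinct Schubert classes degenerates flatly to the reduced union of those Schubert varieties. On both the subvariety and the union, a globally generated line bundle of the flag variety has no higher cohomology, and restriction of its sections is surjective. For the union, this is due to Ramanathan [R].

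Let $Q$ be general, and let $Y_Q\subset\mathrm{Gr}$ be its zero scheme as a section of the globally generated bundle $\mathcal E$. It is smooth of the expected dimension. It is also the image of a nonempty open subset of $\nu^{-1}(Q)$. That fibre is smooth and irreducible, by iteration of (1) and connectedness of $G$. So $Y_Q$ is irreducible, with class $[\Omega_k]$.

Let $\mathrm{Fl}\to\mathrm{Gr}$ parametrize complete flags in the row spaces. It is a flag variety and an iterated projective bundle, and its Chow ring is generated by divisors. The algebra of highest weight vectors in $P_k$ is
$$\bigoplus_\lambda S_\lambda=\bigoplus_\lambda H^0(\mathrm{Fl},\mathcal L_\lambda).$$
For the fibre $\nu^{-1}(Q)$, the space $I_\lambda$ consists of the sections vanishing on the preimage of $Y_Q$. Let $\widetilde\Omega\subset\mathrm{Fl}$ be the preimage of $\Omega_k$. Brion's theorem gives
$$h(\lambda)=\chi(\widetilde\Omega,\mathcal L_\lambda)=\operatorname{codim}\{\text{sections of }\mathcal L_\lambda\text{ vanishing on }\widetilde\Omega\}.\tag{6}$$

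Now let $z$ be $B$-fixed. The multigraded ideal $\bigoplus I_\lambda(z)$ defines a $B$-stable subscheme $\Sigma\subset\mathrm{Fl}$. By (6), it has the same multigraded Hilbert polynomial as $\widetilde\Omega$. Since divisors generate the Chow ring, the top-dimensional cycle of $\Sigma$ has class $[\widetilde\Omega]$.

This cycle is $B$-stable, so it is a combination of Schubert varieties. Hence $\Sigma\supset\widetilde\Omega$. Thus $I_\lambda(z)$ vanishes on $\widetilde\Omega$, and by (6) it is the whole space of such sections. This determines $z$ and the ideals $J_k$. ∎

This proves the last assertion of Theorem 2. At the fixed point, $P_k/J_k$ is reduced and its full-rank locus is dense. So the $k$-th term of (5) embeds in the space of sections of the normal sheaf $N_{\Omega_k}$. We now bound these spaces, dropping the index $k$.

### 5.2. The symplectic group

Here $\dim K=s+1$. For $1\le j\le s+1$, let $E_j\subset E$ be the $B$-stable subspace of dimension $d_j=m-2(s+1-j)$. Note that $d_1\ge2$. The Schubert variety $\Omega$ has the smooth dense open subset
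$$\Omega^\circ=\{K:\ K_j:=K\cap E_j\text{ has dimension }j\text{ for all }j\}.$$

Let $\Omega^\circ_j$ be the variety of possible $K_j$. Then $\Omega^\circ_1=\mathbb P(E_1)$. For $j\ge2$, the variety $\Omega_j^\circ$ is the projective bundle $\mathbb P(E_j/K_{j-1})$ over $\Omega^\circ_{j-1}$, with the subbundle $\mathbb P(E_{j-1}/K_{j-1})$ removed. The removed locus has codimension two, so it does not affect sections of vector bundles.

First we claim that
$$H^0(\Omega^\circ_j,K_j^*)=E_j^*.\tag{7}$$
Indeed, $h^0(K_1^*)=d_1$. For $i\ge2$, the sections of $(K_i/K_{i-1})^*$ are the linear forms on $E_i$ vanishing on every $K_{i-1}$, hence on $E_{i-1}$. They form a two-dimensional space. Thus $h^0(K_j^*)\le d_j$, while $E_j^*$ injects into $H^0(K_j^*)$.

Put $\bar E_j=(E_j+K)/K$. The tangent space of $\Omega^\circ$ consists of the maps $K\to E/K$ sending each $K_j$ into $\bar E_j$. The flag $(\bar E_j)$ therefore filters the normal bundle, with quotients
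$$K_j^*\otimes\bar E_{j+1}/\bar E_j\cong K_j^*\otimes(K_{j+1}/K_j)^*,\qquad1\le j\le s.$$
The isomorphism holds because $E_{j+1}/E_j$ is a fixed two-dimensional space.

Push this bundle forward to $\Omega_j^\circ$ and use (7). Its sections become the bilinear forms on $E_j\times E_{j+1}$ that vanish on every $K_j\times K_j$. Such a form is alternating on $E_j$. For $j=1$, these forms thus span at most $2d_1+\binom{d_1}2$ dimensions.

For $j\ge2$, a general vector of $E_{j-1}$ and a general vector of $E_j$ lie in a common $K_j$. The alternating form therefore factors through $E_j/E_{j-1}$, giving at most $2d_j+1$ dimensions.

Since $\binom{d+2}2-\binom d2=2d+1$, we obtain
$$h^0(N_\Omega)\le\binom{d_1}2+\sum_{j=1}^s(2d_j+1)-1=\binom m2-1.$$
This is (4).

### 5.3. The general linear group

Three cases remain.

**Case $n=p+q-2$.** Only $k=p-1$ contributes. Here $\Omega$ is a divisor of bidegree $(1,1)$ in $\mathbb P(E)\times\mathbb P(F)$, so $h^0(N_\Omega)=pq-1$.

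**Case $p=1$, $q>n$.** Only $k=0$ contributes. Here $\Omega=\mathrm{Gr}(q-n,\ker\varphi_1)$, with normal bundle $K_F^*$, so $h^0(N_\Omega)=q-1$.

**Case $p=2\le n<q$.** Put $c=q-n$, $F_1=\ker\varphi_1$ and $F_2=\ker\varphi_1\cap\ker\varphi_2$.

For $k=0$ we have $\Omega=\mathrm{Gr}(c,F_2)$. Thus $J_0$ is generated by the $(n-1)$-minors on the columns $F_2$. Their label $(\varnothing,1^{n-1})$ also occurs in $P_1$. A tangent vector is therefore determined by its component $k=1$ in (5).

For $k=1$ we have $\mathrm{Gr}=\mathbb P^1\times\mathrm{Gr}(c+1,F)$ and
$$\Omega=(\mathbb P^1\times Y_1)\cup(\{o\}\times Y_2),$$
where
$$Y_1=\{K\subset F_1\},\qquad Y_2=\{\dim K\cap F_2\ge c\}.$$
Let $Y_2^\circ$ be the smooth open subset where $K_0=K\cap F_2$ has dimension $c$. In it, $Y_1$ is a fibre of the smooth map to $\mathbb P(F/F_2)$. Along this fibre choose local coordinates in which $\Omega$ has ideal $(y_1,\dots,y_c,xy)$. Here $x$ defines $o$, the $y_i$ define $Y_2$, and $y$ defines $Y_1$ in $Y_2$.

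A section $\psi$ of $N_\Omega$ gives a rational section of the normal bundle $K^*$ of $\mathbb P^1\times Y_1$, by $y_i\mapsto\psi(y_i)$ and $y\mapsto\psi(xy)/x$. It has at most a simple pole along $x=0$. Its polar part belongs to $H^0(Y_1,K^*)=F_1^*$ and lies generically in $N_{Y_1/Y_2}=\Bbbk\,\varphi_2|_K$. As $\dim K\ge2$, the polar part is a constant multiple of $\varphi_2$. These restrictions thus span at most $(q-1)+1=q$ dimensions.

If the restriction is zero, then $y$ divides $\psi(y_i)$ and $\psi(xy)$. In that case $\psi$ is determined by a section of $\mathcal O\oplus N_{Y_2}(-Y_1)$ on $Y_2^\circ$. There
$$N_{Y_2}=K_0^*\otimes F/(F_2+K)\cong K_0^*(Y_1).$$
The map $Y_2^\circ\to\mathrm{Gr}(c,F_2)$ is a projective bundle with a locus of codimension two removed. So these sections span $1+(q-2)$ dimensions.

The total is at most $2q-1$, which is (4).

### 5.4. The orthogonal group

After reduction, only $n=2k$, $m=k+1$ remains.

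By (2) and branching, $h(\lambda)$ counts the chains of horizontal strips $\lambda=\lambda^0\supset\dots\supset\lambda^m=\varnothing$ in which $\lambda^i$ has width at most $n-i$. If an admissible $\lambda$ has $m$ rows, its second column has length at most $m-2$. Since $\ell(\lambda^i)\le m-i$, the width conditions are then automatic. So $h(\lambda)=\dim S_\lambda$, and $I_\lambda=0$ throughout $H$.

The other labels have at most $k$ rows. Write $\nu(w)=\sum_{i\le k}a_ia_i'$ in a hyperbolic basis, and let $P$ be the ring generated by the entries of the $a_i$. As in §5.1, the ideal $J=\bigoplus I_\lambda\otimes V_{\lambda,k}\subset P$ determines a point of $H_0$, and (5) holds.

Let $\kappa\in E\otimes P$ be the vector of maximal minors. It spans the kernel on the full-rank locus, whose complement has codimension two. For a general fibre $\nu^{-1}(Q)$, the ideal $J$ is that of the reduced hypersurface $Q(\kappa)=0$. It is generated by one element of $S_{(2^k)}E\cong S^2E^*$.

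At any point of $H_0$, the space $I_{(2^k)}$ is therefore a line. The principal ideal generated by this line already has the required multiplicities, so it equals $J$. Since $S^2E^*$ has a unique $B$-stable line, the $B$-fixed point is unique. Finally,
$$\dim\operatorname{Hom}_P^{GL_k}(J,P/J)=\dim S^2E^*-1,$$
which is (4).

## 6. The reducible cases of Theorem 2

Let $G$ be $GL_n$ or $O_n$. In each remaining case we construct an irreducible family in $H$ that meets $H^{\rm main}$ but is not contained in it.

Apply the slice (1) twice. Write $E=E_0\oplus E''$ with $E_0=\langle e_1,e_2\rangle$, and similarly for $F$. Let $Q_2$ be the resulting standard form of rank two. Choose $z''\in H''^{\rm main}$ over $0$, and put
$$z=(\operatorname{ind}\operatorname{ind}z'')^0\in H^{\rm main}.$$
Then $Q_2\in L(z)$.

Decompose $S_\lambda=\bigoplus_\mu S_{\lambda/\mu}\otimes S''_\mu$ under $\Gamma''$, where the skew Schur functors are evaluated on the two-dimensional summands. By (2), the fibre of $M_\lambda$ at $Q_2$ is
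$$\bigoplus_\mu\operatorname{Hom}^{G''}(V_\lambda,V''_\mu)\otimes S''_\mu .$$
The surjection of $S_\lambda$ onto this fibre is $\Gamma''$-equivariant, so it has the form $\bigoplus\pi_{\lambda\mu}\otimes\mathrm{id}$. Hence
$$I_\lambda(z)=\bigoplus_\mu\bigl(\ker\pi_{\lambda\mu}\otimes S''_\mu+S_{\lambda/\mu}\otimes I_\mu(z'')\bigr).\tag{8}$$

If $\mu$ is not admissible for $G''$, the whole $\mu$-component lies in $I_\lambda(z)$. Otherwise, note that $\dim S_{\lambda/\mu}$ counts the labels $\rho$ such that $\lambda/\rho$ and $\rho/\mu$ are horizontal strips. By branching,
$$\dim\ker\pi_{\lambda\mu}=\#\{\text{such }\rho\text{ of width }n\}.\tag{9}$$

### 6.1. $GL_n$ with $n,p,q\ge3$ and $n\le p+q-3$

If $\lambda$ has width less than $n$, then (8) and (9) show that $I_\lambda(z)$ is $GL(E_0)$-stable. For $g=(g_0,\dots,g_n)\in GL(E_0)^{n+1}$ and $\lambda=(\alpha,\beta)$, define
$$I_\lambda(g)=g_{\ell(\alpha)}I_\lambda(z).$$

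These subspaces form an ideal of $\Bbbk[W]/A_+\Bbbk[W]$. By Pieri's rule, it suffices to check multiplication by linear forms from $\lambda$ to an admissible $\lambda^+=(\alpha^+,\beta^+)$ with one more box. Put $k=\ell(\alpha^+)$. If $\lambda$ has width $n$, then $\ell(\alpha)=k$. Otherwise $I_\lambda(z)$ is $GL(E_0)$-stable. In either case, both $I_\lambda(g)$ and $I_{\lambda^+}(g)$ are components of the ideal of $g_kz$, which gives the required inclusion.

We obtain an irreducible family $z_g\in H_0$ through $z$. The coefficients of $\Theta_k$ have label $(1^k,1^l)$, so $L_k(z_g)=g_kL_k(z)$. By Lemma 5(b), this is the line spanned by $g_kQ_2$ whenever
$$\max(1,n-q+1)\le k\le\min(n-1,p-1).$$
Our hypotheses say that this interval contains at least two integers. For general $g$ the corresponding lines differ, so $L(z_g)=0$. By Lemma 5(a), $z_g\notin H^{\rm main}$.

### 6.2. $O_n$ with $3\le n\le2m-3$

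By reduction we may assume $m\le n$. Proposition 4 and the injectivity of $\operatorname{ind}$ give $\operatorname{ind}^{-1}(H^{\rm main})=H'^{\rm main}$. So a suitable family for $(n-1,m-1)$ gives one for $(n,m)$. We may therefore assume
$$n=2d+1,\qquad m=d+2,\qquad d\ge1.$$
Then $\dim E''=d$, the map $\nu''$ is flat, and $I_\mu(z'')=0$.

**The ideal of $z$.** Call the pair of lengths of the first two columns of a partition its *type*. Let $R$ be the quotient of $\Bbbk[W]=\bigoplus S_\lambda E\otimes S_\lambda V^*$ by the components with inadmissible $\lambda$. The subspace
$$I=\bigoplus I_\lambda(z)\otimes S_\lambda V^*\subset R$$
is an ideal, because it comes from the largest $GL(V)$-stable subspace of the ideal of $Z$. Conversely, any $GL(V)$-stable ideal of $R$ with these multiplicities gives a point of $H_0$, by passing to $\Bbbk[W]/A_+\Bbbk[W]$.

Let $\mathcal T\subset R$ be the ideal formed by the components of type $(d+1,d)$. Let $\mathfrak a_j$, in $\Bbbk[W]$ or in $R$, be the ideal formed by the $GL(E'')$-isotypic components with $\mu_d\ge j$.

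The inadmissible $\mu$ in (8) are those of type $(d,d)$. A label $\rho$ counted in (9) has at most $d+1$ rows, so it has type $(d+1,d)$. Then $\lambda$ has that type too, and $\ell(\mu)=d$. Consequently
$$I=\mathfrak a_2+I_{\mathcal T},\qquad \mathfrak a_2\cap\mathcal T\subset I_{\mathcal T}:=I\cap\mathcal T\subset\mathfrak a_1\cap\mathcal T.$$

**The deformation.** Let $\mathfrak p\subset\Bbbk[W]$ be the prime ideal of $(d+1)$-minors. By [DEP], the torsion-free $\Bbbk[W]/\mathfrak p$-module $\mathfrak p/\mathfrak p^{(2)}$ consists of the components with exactly one box below row $d$. It therefore contains $\mathcal T$ as a submodule.

For $i=1,2$, let $x_{i,J}$ be the minor with columns $E'',e_i$ and row set $J$. Let $\mathcal N\subset\mathfrak p/\mathfrak p^{(2)}$ be the submodule generated by these minors.

At a general matrix of rank $d$, the kernel has a basis $\kappa_i\in e_i+E''$. The differential of $x_{i,J}$ there is $\dot w\mapsto\eta_J(\dot w\kappa_i)$, where the linear form $\eta_J$ does not depend on $i$. Thus $\sum f_{i,J}x_{i,J}=0$ in $\mathcal N$ if and only if $\sum_Jf_{i,J}\eta_J=0$ generically for each $i$.

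It follows that $GL_2$ acts on $\mathcal N$ by $\Bbbk[W]$-linear automorphisms, through the index $i$. Denote this action by $*$. It commutes with $GL(V)\times GL(E'')$.

The $GL(V)$-highest weight vectors in $\Bbbk[W]$ have a basis of standard products of top-justified minors. Order the columns with $E''$ first. The products whose first $j$ factors contain all columns of $E''$ lie in $\mathfrak a_j$. A count of tableaux shows that they span its highest weight vectors. In type $(d+1,d)$, their first factor is one of the $x_{i,J}$. Hence
$$\mathfrak a_1\cap\mathcal T\subset\mathcal N,\qquad\mathfrak a_2\cap\mathcal T=\mathfrak a_1\mathcal N.$$
In particular, $\mathfrak a_2\cap\mathcal T$ is $*$-stable. So $\mathfrak a_2+g*I_{\mathcal T}$ is an ideal of $R$ with the same multiplicities as $I$. It defines a family $z_g\in H_0$, for $g\in GL_2$, with $z_1=z$.

**The family leaves the main component.** Let $\lambda_0$ have exactly two columns, of lengths $d+1$ and $d$. Up to a character,
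$$\Lambda^{d+1}E\otimes\Lambda^dE=E^*\otimes\Lambda^2E^*=S_{\lambda_0}\oplus\Lambda^3E^*.$$
The two top-justified minors $x_{i,J}$ correspond to a basis of $E_0^*$ in the first factor. For a bilinear form $\beta=\sum\beta_{ij}\varepsilon_i\otimes\varepsilon_j$ and $f\in E^*$, let $\xi(\beta,f)$ be the $S_{\lambda_0}$-component of
$$\sum\beta_{ij}\,\varepsilon_i\otimes(\varepsilon_j\wedge f).$$

If $\beta$ is symmetric, this tensor already lies in $S_{\lambda_0}$. Pairing it with $\Theta_{d+1}$ gives the coefficients of $\beta\wedge\Theta_{d+1}$. That pairing is nonzero on $S_{\lambda_0}$, by Lemma 5(b). So, for symmetric $\beta$ and $y\in H$,
$$\beta\in L_{d+1}(y)\iff\xi(\beta,f)\in I_{\lambda_0}(y)\text{ for all }f.$$

The map $\xi$ embeds $E_0^*\otimes E_0^*\otimes E''^*$ in the $\mu$-component of $S_{\lambda_0}$, where $\mu$ has columns of lengths $d$ and $d-1$. By (9), $\dim\ker\pi_{\lambda_0\mu}=1$. Hence the only $\beta\in E_0^*\otimes E_0^*$ with $\xi(\beta,E''^*)\subset I_{\lambda_0}(z)$ are the multiples of $Q_2$. For $\beta\in E_0^*\otimes E_0^*$ we also have
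$$g*\xi(\beta,f)=\xi((g\otimes1)\beta,f).$$

Suppose every $z_g$ lies in $H^{\rm main}$. By Lemma 5(b), $L_{d+1}(z_g)$ is a line depending algebraically on $g$. It is $GL(E'')$-stable and equals $\Bbbk Q_2$ at $g=1$. The centre of $GL(E'')$ therefore acts trivially on it, so it lies in $S^2E_0^*$. By the preceding paragraph it is spanned by $(g\otimes1)Q_2$. But this form is not symmetric for general $g$, a contradiction.

This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

Now let $H^{\rm main}$ be the main component for $SO_n$, with $m\ge n\ge7$. Suppose that it is smooth.

Fix an orthonormal basis $v_i$ of $V$. For $x\in\mathbb G_m^n$, let $w(x)$ send $e_i$ to $x_iv_i$ for $i\le n$, and to $0$ for $i>n$. The images of these points in $W/\!/SO_n$ form a torus $\mathbb T$. Its characters are generated by the $x_i^2$ and $x_1\cdots x_n$.

Let $\Delta\subset GL(E)$ be the product of $GL_{m-n}$ and the group of even sign changes of $e_1,\dots,e_n$. Over the forms of rank $n$, its fixed locus is exactly $\mathbb T$. The closure $Y$ of $\mathbb T$ in $H^{\rm main}$ is thus a component of the fixed locus of a reductive group. So $Y$ is a smooth toric variety.

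In coordinates $x_i=\tau^{c_i}$ on cocharacters, the fan of $Y$ is supported on the orthant $c_i\ge0$. We compare it with the arrangement of hyperplanes $\sigma\cdot c=0$, for $\sigma\in\{\pm1\}^n$.

**No cone crosses one of these hyperplanes.** The $SO_n$-covariants with values in $V_\lambda$ are the direct sum of the $O_n$-covariants with values in $V_\lambda$ and in $V_\lambda\otimes\det$. For $\Lambda^jV$ they are therefore generated by $\Lambda^jE\oplus\Lambda^{n-j}E$.

Their pullback to $Y$, modulo torsion, is
$$\bigoplus_{|S|=j}(x_S,x_{S^c})\,\mathcal O_Y\,v_S,$$
where $x_S=\prod_{i\in S}x_i$ and $v_S=\bigwedge_{i\in S}v_i$. By (F) this sheaf is locally free. Hence every fractional ideal $(1,x^\sigma)$ is invertible on $Y$, which is the assertion.

**Each chamber that the arrangement cuts out in $0\le c_1\le\dots\le c_n$ lies in a cone.** Put $t_1=x_1^2$ and $t_i=x_i^2/x_{i-1}^2$ for $i\ge2$. Branching decomposes $V_\lambda$ into lines $\Bbbk v_P$, indexed by chains $P=(\lambda=\lambda^0\supset\dots\supset\lambda^n=\varnothing)$. Put $\omega_i(P)=|\lambda^{i-1}|-|\lambda^i|$.

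The values at $w(x)$ of the $O_n$-covariants span the $\Bbbk[t]$-module
$$\bigoplus_P\Bbbk[t]\,x^{\omega(P)}v_P.$$
This follows by induction from (2), because a generating covariant $f$ satisfies
$$f(w(x))=x_1^{|\lambda|}\,f\bigl(w_1+w'(x_2/x_1,\dots,x_n/x_1)\bigr).$$

Tensoring with $\det$ keeps the lines $\Bbbk v_P$. It replaces the first column length of $\lambda^i$ by $n-i-\ell(\lambda^i)$. It therefore adds to $\omega(P)$ the vector $\sigma(P)$ with entries
$$1-2\bigl(\ell(\lambda^{i-1})-\ell(\lambda^i)\bigr)=\pm1.$$
So the $SO_n$-covariants span $\bigoplus_P(1,x^{\sigma(P)})\,\Bbbk[t]\,x^{\omega(P)}v_P$.

On the affine toric variety of a chamber, the $t_i$ are regular, and so is one of $x^{\pm\sigma}$ for each $\sigma$. These spans thus become free there. Every irreducible $SO_n$-module is a summand of some $V_\lambda$. By (F), this affine toric variety maps to $Y$, as asserted.

**A non-simplicial cone.** Put
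$$u=c_2+c_3-c_4,\qquad v=c_5+\dots+c_{n-1}-c_n.$$
Since $n\ge7$, the subspace $c_1=u=v=0$ contains points with $0<c_2<\dots<c_n$. At a general such point, the hyperplanes of the arrangement through it are exactly $c_1\pm u\pm v=0$.

By the two assertions above, some maximal cone of $Y$ is given near this point by
$$c_1\ge|u|+|v|.$$
This cone has four facets through a face of codimension three, so it is not simplicial. That contradicts the smoothness of $Y$. ∎
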